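\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[Locally minimal bridge positions by twisting]{Locally minimal, nonminimal bridge positions by twisting three strands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ozawa and Takao found a $4$-bridge position of a knot which is locally minimal but does not realize the bridge number.
We give a short, self-contained proof that such positions exist, with any number $n\geq 4$ of bridges.
It consists of a linking number computation, one disk surgery and a count of intersections in an annulus.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $h:S^3\to\mathbb{R}$ be the standard height function.
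A representative $k$ of a knot is an {\em $n$-bridge position} if $h|_k$ is a Morse function with $n$ maxima and $n$ minima, and some level sphere $S$ has every maximum above it and every minimum below it.
Such a {\em bridge sphere} is unique up to an isotopy preserving $k$.
It splits $S^3$ into an upper ball $B_+$ and a lower ball $B_-$, each of which meets $k$ in $n$ arcs, called {\em strings}.
The least $n$ occurring for a given knot is Schubert's {\em bridge number} \cite{Sc}, and a position attaining it is {\em globally minimal}.

For $\varepsilon=\pm$, a {\em bridge disk} in $B_\varepsilon$ is a disk $D\subset B_\varepsilon$ such that $D\cap k$ is a string, $D\cap S$ is an arc, and these two arcs make up $\partial D$.
Suppose that a bridge disk in $B_+$ and a bridge disk in $B_-$ meet in exactly one point, and that this point lies on $k$.
Then they guide an isotopy which cancels a maximum against a minimum, called a {\em Type I move}.
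A bridge position with no such pair of disks is {\em locally minimal}.

Birman \cite{B} proved that Type I moves and their inverses connect any two bridge positions of a knot.
For the trivial knot \cite{O1}, $2$-bridge knots \cite{O2,ST} and torus knots \cite{Oz}, a globally minimal position can always be reached without the inverses.
This led to the following question.

\begin{problem}[\cite{Oz}]
Must a locally minimal bridge position be globally minimal?
\end{problem}

Ozawa and Takao answered it in the negative.

\begin{theorem}[\cite{OT}]\label{OT}
Some knot has a $4$-bridge position which is locally minimal, but not globally minimal.
\end{theorem}

Their proof verifies a criterion of Takao \cite{Ta} on a bridge diagram that fills fourteen pages.
Jang, Kobayashi, Ozawa and Takao \cite[Theorem 2]{JKOT} refined the criterion and found an $n$-bridge example for each $n\geq 4$.
Pongtanapaisan and Rodman \cite{PR} extended that method to links.
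All these proofs follow a complete system of bridge disks through the levels of a braid.

We avoid this computation by changing the example.
Let $\kappa_{n,m}$ be the $n$-bridge position shown in Figure \ref{example} and described in Section \ref{positions}.
The case $n=4$ of the next theorem gives Theorem \ref{OT}.
We make no claim about the particular knot drawn in \cite{OT}.

\begin{theorem}\label{main}
For all $n\geq 4$ and $m\geq 5$, the $n$-bridge position $\kappa_{n,m}$ is locally minimal, and its knot also has a $3$-bridge position.
In particular, $\kappa_{n,m}$ is not globally minimal.
\end{theorem}

\begin{figure}[ht]
\begin{tikzpicture}[x=0.62cm,y=0.38cm,line join=round,
  knot/.style={line width=0.9pt},
  over/.style={preaction={draw=white,line width=4pt},line width=0.9pt}]
\draw[dashed,gray] (0,0)--(18.3,0);
\node[right] at (18.3,0) {$S$};
\draw[knot] (2,0)--(7,7)--(16,6)--(17,4)--(7,3)--(4,0)
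  --(7,-7)--(14,-6)--(15,-4)--(7,-3)--(6,0)
  --(7,2)--(8,0)--(9,-5)--(11,5)--(13,-5)--(15,5)--(16,0)
  --(17,-7)--(7,-8)--cycle;
\draw[over] (8,3.1)--(16,3.9);
\draw[over] (8,-3.125)--(14,-3.875);
\draw[over] (11.14,4.3)--(11.5,2.5);
\draw[over] (15.1,4.5)--(15.4,3);
\draw[over] (9.16,-4.2)--(9.5,-2.5);
\draw[over] (13.1,-4.5)--(13.4,-3);
\draw[fill=white] (1.8,0.35) rectangle (6.95,1.45);
\node at (4.4,0.9) {\scriptsize $m$ full twists};
\foreach \j in {2,4,...,16} \fill (\j,0) circle (1.4pt);
\foreach \j in {1,7} \draw[fill=white] (\j,0) circle (1.8pt);
\node at (1,0.7) {\small $c$};     \node at (7.2,-0.7) {\small $c$};
\node at (1.7,-0.7) {\small $p_1$}; \node at (3.7,-0.7) {\small $p_2$};
\node at (5.6,-0.7) {\small $p_3$}; \node at (8.5,0.6) {\small $p_4$};
\node at (16.6,-0.7) {\small $p_8$};
\node at (8,1.8) {\small $t_+$};    \node at (3.8,-4.6) {\small $t_-$};
\node at (4.2,4.4) {\small $s_+$};  \node at (11,-5.7) {\small $s_-$};
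\node at (12.4,1.7) {\small $u_+^3$};   \node at (16.4,1.7) {\small $u_+^4$};
\node at (10.4,-1.7) {\small $u_-^3$};  \node at (14.4,-1.7) {\small $u_-^4$};
\end{tikzpicture}
\caption{The position $\kappa_{4,m}$. For larger $n$, the zigzag is continued to the right. The circle $c\subset S$ surrounds $p_1,p_2,p_3$.}
\label{example}
\end{figure}

Two of the ideas are borrowed.
Finding the smaller bridge position by a quarter turn comes from \cite{OT}, where the construction is credited to Hass.
Twisting along a curve that meets every essential disk is due to Casson and Gordon (see the appendix of \cite{MS}), and it was applied to bridge spheres in \cite[Theorem 1]{JKOT}.
Our contribution is an example for which every step can be checked directly, so that no result of these papers is needed.
Section \ref{comparison} gives a closer comparison.

\section{Proof of the main theorem}

Read from left to right, Figure \ref{example} has only three minima and three maxima.
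This gives the $3$-bridge position, as we check in Section \ref{positions}.

For local minimality we use essential disks.
Given a bridge position $k$, a properly embedded disk $E\subset B_\varepsilon$ is {\em essential} if it misses $k$ and $\partial E$ bounds no disk in $S\setminus k$.
Theorem \ref{main} follows from the next two statements, since $m-2>2$ when $m\geq 5$.

\begin{lemma}\label{two}
If an $n$-bridge position with $n\geq 2$ is not locally minimal, then there are essential disks $E_+\subset B_+$ and $E_-\subset B_-$ whose boundaries meet transversely in two points.
\end{lemma}

\begin{proof}
Let $D_+$ and $D_-$ be bridge disks giving a Type I move.
Let $E_\varepsilon$ be the frontier in $B_\varepsilon$ of a thin regular neighborhood of $D_\varepsilon$.
It separates one string from the others, so it is essential.
The arcs $D_+\cap S$ and $D_-\cap S$ share an endpoint and nothing else, so the curves $\partial E_+$ and $\partial E_-$ which encircle them can be drawn to cross exactly twice.
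\end{proof}

\begin{proposition}\label{many}
Let $n\geq 4$ and $m\geq 0$.
If $E_+\subset B_+$ and $E_-\subset B_-$ are essential disks for $\kappa_{n,m}$ with transverse boundaries, then $|\partial E_+\cap\partial E_-|\geq m-2$.
\end{proposition}

We prove the proposition in Section \ref{count}, after describing the example and establishing two lemmas on its essential disks.

\subsection{The two bridge positions}\label{positions}

Write $S^3=\mathbb{R}^3\cup\{\infty\}$, with coordinates chosen so that $S=\{y=0\}\cup\{\infty\}$ and $h$ agrees with $y$ on a large ball containing the knot.
We draw diagrams in the $xy$-plane and put $p_j=(2j,0)$ for $1\leq j\leq 2n$.
The strings of $\kappa_{n,0}$ are the polygonal arcs with the following vertices, where $3\leq i\leq n$:
\[
\begin{array}{ll}
t_+: & p_3,\ (7,2),\ p_4,\\
s_+: & p_2,\ (7,3),\ (4n+1,4),\ (4n,6),\ (7,7),\ p_1,\\
u_+^i: & p_{2i-1},\ (4i-1,5),\ p_{2i},\\[4pt]
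t_-: & p_{2n},\ (4n+1,-7),\ (7,-8),\ p_1,\\
s_-: & p_3,\ (7,-3),\ (4n-1,-4),\ (4n-2,-6),\ (7,-7),\ p_2,\\
u_-^i: & p_{2i-2},\ (4i-3,-5),\ p_{2i-1}.
\end{array}
\]
The second edge of $s_\varepsilon$ passes over the left edge and under the right edge of each $u_\varepsilon^i$, and there are no other crossings.
The union of the strings visits $p_1,\ldots,p_{2n}$ in this cyclic order, so it is a knot.
Each string has one extremum of $y$.
After rounding the corners and separating the critical values, we have an $n$-bridge position.

Let $\gamma_+$ be the segment from $p_3$ to $p_4$, and let $\gamma_-$ be the arc of the $x$-axis from $p_{2n}$ through $\infty$ to $p_1$.
The loop $t_\varepsilon\cup\gamma_\varepsilon$ bounds a region of the diagram in $B_\varepsilon$ which contains no other part of the knot.
This region is a bridge disk $\Delta_\varepsilon$.

Let $c\subset S$ be the circle of radius $3$ centered at $p_2$.
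It surrounds $p_1,p_2,p_3$ and crosses each $\gamma_\varepsilon$ once.
Identify a thin annular neighborhood $A$ of $c$ in $S$ with $(\mathbb{R}/\mathbb{Z})\times[0,1]$, so that $c$ is the middle circle, $\gamma_-\cap A=\{0\}\times[0,1]$ and $\gamma_+\cap A=\{\frac12\}\times[0,1]$.

Consider the $m$-fold Dehn twist of $S$ given on $A$ by $(\theta,r)\mapsto(\theta+mr,r)$.
It can be undone by turning the disk inside $A$ through $m$ revolutions.
Doing so across a thin collar of $S$ extends the twist to a level-preserving homeomorphism $\Phi$ of $B_+$.
We define $\kappa_{n,m}$ by applying $\Phi$ to the upper strings of $\kappa_{n,0}$.
It is again an $n$-bridge position, and it differs from $\kappa_{n,0}$ by $m$ full twists in the three strands rising from $p_1,p_2,p_3$.
From now on, $\Delta_+$ and $\gamma_+$ denote their images under $\Phi$.
Thus $\gamma_+$ and $\gamma_-$ are disjoint outside $A$, and
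\begin{equation}\label{slopes}
\gamma_-\cap A=\{(0,r)\mid 0\leq r\leq 1\},\qquad
\gamma_+\cap A=\{(\tfrac12+mr,\,r)\mid 0\leq r\leq 1\}.
\end{equation}

Now take $x$ as the height.
On $\kappa_{n,0}$ its minima are $p_1,p_2,p_3$, and its maxima are $(4n+1,4)$, $(4n-1,-4)$ and $(4n+1,-7)$.
The plane $x=7$ separates the minima from the maxima.
The three strands rising from $p_1,p_2,p_3$ run side by side to this plane.
We can therefore slide the twists along them into the strip $6<x<7$, and draw them there as a braid in the $x$-direction.
No critical point of $x$ is added, so the knot of $\kappa_{n,m}$ has a $3$-bridge position.

\subsection{Essential disks}

In this subsection and the next, $k=\kappa_{n,m}$.

\begin{lemma}\label{busting}
The boundary of every essential disk meets $c$.
\end{lemma}

\begin{proof}
Since $\Phi(c)=c$, we may assume that $m=0$.
The circle $c$ divides $S$ into an inner and an outer disk.
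The string $t_\varepsilon$ has one end in each, $s_\varepsilon$ has both ends in the inner disk, and $u_\varepsilon^i$ has both ends in the outer disk.
Close up $s_\varepsilon$ by an arc in the inner disk and $u^i_\varepsilon$ by an arc in the outer disk.
The linking number of the two loops is independent of these arcs, because each disk is simply connected.
Taking segments of the $x$-axis, we see that it is $\pm1$.

Suppose that $E\subset B_\varepsilon$ is an essential disk missing $c$.
Then $\partial E$ bounds a disk $G\subset S\setminus c$, and $E\cup G$ bounds a ball $Q\subset B_\varepsilon$.
As $E$ is essential, $G$ contains an end of some string $a$ in $B_\varepsilon$.
This string misses $E$, so it lies in $Q$ and has both ends in $G$.
Hence $a$ is $s_\varepsilon$ or one of the $u_\varepsilon^i$.
Put $b=u_\varepsilon^3$ in the first case and $b=s_\varepsilon$ in the second.
The ends of $b$ lie on the other side of $c$ from $G$, so $b$ misses $Q$.
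Close up $a$ in $G$, and $b$ on its own side of $c$.
One loop lies in the ball $Q$ and the other misses it, so their linking number is $0$, a contradiction.
\end{proof}

A {\em bigon} of two transverse curves or arcs on $S$ is a disk in $S\setminus k$ which is bounded by one subarc of each and whose interior misses both.
A {\em spanning arc} is a properly embedded arc in $A$ joining its two boundary circles.

\begin{lemma}\label{span}
Let $E\subset B_\varepsilon$ be an essential disk whose boundary is in general position with respect to $\gamma_\varepsilon$ and $\partial A$, and forms no bigon with $\gamma_\varepsilon$.
Then $\partial E$ contains a spanning arc disjoint from $\gamma_\varepsilon$.
\end{lemma}

\begin{proof}
We first find an essential disk $E'\subset B_\varepsilon$ such that
\begin{equation}\label{surgered}
\partial E'\subset\partial E\cup\gamma_\varepsilon,\quad\text{and}\quad \partial E'\cap\gamma_\varepsilon\text{ is empty or an arc.}
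\end{equation}
Keeping $\partial E$ fixed, make $E$ transverse to $\Delta_\varepsilon$ and remove the circles of $E\cap\Delta_\varepsilon$ by cutting and pasting along innermost disks of $\Delta_\varepsilon$.
If the intersection is now empty, put $E'=E$.
Otherwise it consists of arcs with ends on $\gamma_\varepsilon$.
An arc which is outermost in $E$ cuts off a disk $E_0\subset E$ meeting $\Delta_\varepsilon$ only in that arc.
The same arc cuts off a disk $\Delta_0\subset\Delta_\varepsilon$ missing $k$.
The disk $E'=E_0\cup\Delta_0$ misses $k$ and satisfies \eqref{surgered}.
It is essential, since a disk in $S\setminus k$ bounded by $\partial E'$ would contain a bigon of $\partial E$ and $\gamma_\varepsilon$.

Some component of $\partial E'\cap A$ is a spanning arc, for otherwise we could isotope $E'$ off $c$, contrary to Lemma \ref{busting}.
Since $A$ separates $S$, there are at least two such components.
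On the other hand, $\partial E'\cap\gamma_\varepsilon\cap A$ is empty or connected, because $\gamma_\varepsilon\cap A$ is a single subarc of $\gamma_\varepsilon$ and so is $\partial E'\cap\gamma_\varepsilon$ when it is nonempty.
Hence at most one component of $\partial E'\cap A$ meets $\gamma_\varepsilon$.
One of the spanning arcs therefore misses $\gamma_\varepsilon$, and it lies in $\partial E$ by \eqref{surgered}.
\end{proof}

\subsection{Counting intersections}\label{count}

\begin{proof}[Proof of Proposition \ref{many}]
Put $\partial E_+$, $\partial E_-$, $\gamma_+$ and $\gamma_-$ in general position.
We remove their bigons in the usual way.
By \eqref{slopes}, all crossings of $\gamma_+$ with $\gamma_-$ have the same sign, so these two arcs form no bigon.
If some other pair among the four forms a bigon, choose one which is innermost among the bigons of all pairs.
One of its sides lies on some $\partial E_\varepsilon$, and the two remaining curves or arcs can only cross it from one side to the other.
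Isotope $E_\varepsilon$ so as to push that side across the bigon.
This removes two crossings of one pair, and keeps the number of crossings of every other pair.
After finitely many steps no bigon remains, and $|\partial E_+\cap\partial E_-|$ has not increased.

After a small perturbation near $\partial A$, Lemma \ref{span} gives spanning arcs $w_\varepsilon\subset\partial E_\varepsilon$ with $w_\varepsilon\cap\gamma_\varepsilon=\emptyset$ for both signs $\varepsilon$.
Pass to the universal cover $\mathbb{R}\times[0,1]$ of $A$.
By \eqref{slopes}, each strip $j<\theta<j+1$ with $j\in\mathbb{Z}$ contains a lift of $w_-$.
Also, some lift of $w_+$ lies between the lines $\theta=\frac12+mr$ and $\theta=\frac32+mr$.
It starts at $\theta<\frac32$ and ends at $\theta>m+\frac12$, so it meets the lifts of $w_-$ in the strips $j=2,\ldots,m-1$.
As this lift projects injectively to $w_+$, we obtain $|w_+\cap w_-|\geq m-2$.
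\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Related results and further directions}

\subsection{The knots of our examples}

Let $n\geq 4$ and $m\geq 5$.
The knot of $\kappa_{n,m}$ has bridge number exactly $3$, because Theorem \ref{main} and the results of \cite{O1,O2,ST} recalled in Section \ref{intro} exclude bridge numbers $1$ and $2$.

The {\em Hempel distance} of a bridge position is the least distance, in the curve graph of $S\setminus k$, between the boundaries of essential disks in $B_+$ and in $B_-$.
For $\kappa_{n,m}$ it equals $2$, as it does for the example of \cite{OT}.
Indeed, Proposition \ref{many} shows that it is at least $2$.
Conversely, the curves encircling $\gamma_+$ and $\gamma_-$ bound essential disks in $B_+$ and $B_-$, and both miss the curve encircling the segment from $p_5$ to $p_6$.

Proposition \ref{many} also distinguishes infinitely many of our positions.

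\begin{corollary}
For each $n\geq 4$, there are infinitely many $n$-bridge positions of $3$-bridge knots which are locally minimal and pairwise non-isotopic through bridge positions.
\end{corollary}

\begin{proof}
The minimum of $|\partial E_+\cap\partial E_-|$, over essential disks $E_\varepsilon\subset B_\varepsilon$ with transverse boundaries, is a finite invariant of the isotopy class of a bridge position.
For $\kappa_{n,m}$ it is at least $m-2$, which tends to infinity with $m$.
\end{proof}

This answers \cite[Problem 3.2]{OT} affirmatively.
An answer by links with several components was given in \cite{PR}.

\subsection{Twisting along a curve}\label{comparison}

The closest earlier argument is the proof of \cite[Theorem 1]{JKOT}, which produces locally minimal positions with $5,7,9,\ldots$ bridges.
It also twists along a circle on the bridge sphere.
It then identifies the double branched cover with a surgery on a pretzel knot, and invokes two theorems.
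One is Parris's theorem \cite{Pa} on incompressible Seifert surfaces of pretzel knots, and the other is the twisting theorem of Casson and Gordon \cite[Theorem A]{MS}.

In our proof, the linking numbers in Lemma \ref{busting} take the place of the first theorem.
Lemma \ref{span} and the count in Section \ref{count} take the place of the second.
That the essential disks have bounded twisting about a curve meeting all of them is a known principle; Masur and Schleimer prove it for handlebodies in \cite[Theorem 10.1]{MaS}.
Here it reduces to a parity argument, because each side has a bridge disk crossing $c$ only once.

Our construction changes with $n$, so it does not address the following question.

\begin{problem}[\cite{JKOT}]
Can a single knot of bridge number at most $4$ have locally minimal bridge positions with arbitrarily many bridges?
\end{problem}

\begin{thebibliography}{99}

\bibitem{B} J. S. Birman, {\em On the stable equivalence of plat representations of knots and links}, Canad. J. Math. {\bf 28} (1976), 264--290.

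\bibitem{JKOT} Y. Jang, T. Kobayashi, M. Ozawa and K. Takao, {\em A knot with destabilized bridge spheres of arbitrarily high bridge number}, J. Lond. Math. Soc. (2) {\bf 93} (2016), 379--396.

\bibitem{MaS} H. Masur and S. Schleimer, {\em The geometry of the disk complex}, J. Amer. Math. Soc. {\bf 26} (2013), 1--62.

\bibitem{MS} Y. Moriah and J. Schultens, {\em Irreducible Heegaard splittings of Seifert fibered spaces are either vertical or horizontal}, Topology {\bf 37} (1998), 1089--1112.

\bibitem{O1} J.-P. Otal, {\em Pr\'esentations en ponts du n\oe ud trivial}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 294} (1982), 553--556.

\bibitem{O2} J.-P. Otal, {\em Pr\'esentations en ponts des n\oe uds rationnels}, Low-dimensional topology (Chelwood Gate, 1982), London Math. Soc. Lecture Note Ser. {\bf 95}, Cambridge Univ. Press, 1985, 143--160.

\bibitem{Oz} M. Ozawa, {\em Nonminimal bridge positions of torus knots are stabilized}, Math. Proc. Cambridge Philos. Soc. {\bf 151} (2011), 307--317.

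\bibitem{OT} M. Ozawa and K. Takao, {\em A locally minimal, but not globally minimal, bridge position of a knot}, Math. Proc. Cambridge Philos. Soc. {\bf 155} (2013), 181--190.

\bibitem{Pa} R. Parris, {\em Pretzel knots}, Ph.D. thesis, Princeton University, 1978.

\bibitem{PR} P. Pongtanapaisan and D. Rodman, {\em Bridge positions of links that cannot be monotonically simplified}, arXiv:2412.04621.

\bibitem{ST} M. Scharlemann and M. Tomova, {\em Uniqueness of bridge surfaces for $2$-bridge knots}, Math. Proc. Cambridge Philos. Soc. {\bf 144} (2008), 639--650.

\bibitem{Sc} H. Schubert, {\em \"Uber eine numerische Knoteninvariante}, Math. Z. {\bf 61} (1954), 245--288.

\bibitem{Ta} K. Takao, {\em Bridge decompositions with distances at least two}, Hiroshima Math. J. {\bf 42} (2012), 161--168.

\end{thebibliography}

\end{document}
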